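\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lec}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\NN}{\wt{\mathcal N}}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Di}{\mathrm D}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
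\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The $L^p$ Dirichlet problem for elliptic systems]{The $L^p$ Dirichlet problem for elliptic systems: Poisson problems, square functions, and Carleson perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om\subset\R^{n+1}$, $n\ge2$, be a bounded chord-arc domain and let $L=-\dv A\nabla$ be an elliptic system with complex coefficients in VMO. We show that solvability of the $L^p$ Dirichlet problem for $L$ a) is equivalent to solvability of the Poisson problems with data in Carleson spaces; b) self-improves in $p$; c) implies square function estimates; and d) is stable under small Carleson perturbations, which is Dahlberg's theorem for systems. For real equations these facts come from the positivity of elliptic measure. We use unique continuation and a local $Tb$ argument instead. We also show that the theory breaks down for merely bounded coefficients. There is a Hermitian system in the half-space whose Dirichlet problem is solvable in every $L^p$, whose Poisson problems are solvable for no $p$, and which loses Dirichlet solvability for every $p$ under an arbitrarily small perturbation of order $\dist(\cdot,\pom)^\kappa$. Any $\kappa<1/2$ can be prescribed.
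\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study systems $L=-\dv A\nabla$ of $m\ge1$ equations in open sets $\om\subset\R^{n+1}$, $n\ge2$, with $n$-Ahlfors regular boundary. The coefficients are complex, bounded and elliptic, that is, $\re\ip{A\zeta}{\zeta}\ge c_0|\zeta|^2$ for $\zeta\in\bC^{m\times(n+1)}$. We write $\sigma=\mathcal H^n|_\pom$ and $\delta=\dist(\cdot,\pom)$. The boundary value problems named below are defined in Definition \ref{def:problems}.

Our first goal is to prove, for systems with VMO coefficients, the main consequences that $L^p$ solvability of the Dirichlet problem has for real equations. Our second goal is to show that this is impossible for $L^\infty$ coefficients.

\medskip

For one real equation, solvability of $(\Di^L_p)$ amounts to a reverse H\"older inequality for the density of elliptic measure, and much follows from this. The exponent can be lowered, by Gehring's lemma. Solutions satisfy square function estimates \cite{DJK}. Solvability survives perturbations of the coefficients that satisfy a square Dini condition \cite{FJK} or, by Dahlberg's theorem \cite{Dah}, a small Carleson condition; see also \cite{FKP,CHM}. More recently, Mourgoglou, Poggi and Tolsa \cite{MPT} proved that
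\begin{equation}\label{eq:equiv}
(\Di^L_p)\iff(\PD^L_p)\iff(\PR^{L^*}_{p'}),
\end{equation}
where the last two problems concern the Poisson equation with data in Carleson spaces. This was the key to their solution of the regularity problem for Dahlberg--Kenig--Pipher operators.

Systems have no maximum principle and no positive elliptic measure. The second equivalence in \eqref{eq:equiv} is a matter of duality, and it persists. Using Varopoulos extensions, Mourgoglou and Zacharopoulos \cite{MZ} proved for all systems that the Poisson problems imply the Dirichlet problem. Their work leaves open the converse, which is the direction needed in applications. Our first result is the following.

\begin{theorem}\label{th:poisson}
Let $\om$ be a bounded open set with $n$-Ahlfors regular boundary which satisfies the interior and exterior corkscrew conditions. Let $A\in\mathrm{VMO}$ and $1<p<\infty$. Then \eqref{eq:equiv} holds. Moreover, if $(\Di^L_p)$ is solvable, then so is $(\Di^L_{p_0})$ for all $p_0<p$ close enough to $p$.
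\end{theorem}

For a real equation, the Green function near the boundary is controlled by elliptic measure. We replace this with a pointwise Rellich-type inequality (Proposition \ref{pr:rellich}): if $L^*w=H$ and $w=0$ on $\pom$, then
\[
\NN_2(\nabla w)\lec \MM(\partial_\nu w)+\CC_{2_*}(H).
\]
It is proved by blowing up and applying unique continuation to the limiting system.

\begin{theorem}\label{th:square}
Let $\om$ be a bounded chord-arc domain, $A\in\mathrm{VMO}$ and $1<p<\infty$. If $(\Di^L_p)$ is solvable, then so are the problems with square function estimates $(\wt\Di^L_p)$, $(\wt\PD^L_p)$ and $(\wt\PR^{L^*}_{p'})$.
\end{theorem}

The usual proofs of such estimates integrate by parts against a positive Green function, or against $\delta$ when $\nabla A$ satisfies a Carleson condition. We have neither. Instead, we use conormal derivatives of adjoint solutions as test functions in a local $Tb$ argument. Since they are vector-valued, we combine this with the decomposition into sectors from the solution of the Kato problem \cite{AHLMT}.

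The two theorems lead to Dahlberg's theorem for systems.

\begin{theorem}\label{th:pert}
Under the assumptions of Theorem \ref{th:square}, suppose that $(\Di^L_p)$ is solvable. Then there is $\ve_0>0$ such that $(\Di^{L_1}_p)$ is solvable for every elliptic system $L_1=-\dv(A+E)\nabla$ with bounded measurable coefficients and
\begin{equation}\label{eq:dahlberg}
\limsup_{r\to0}\ \sup_{\xi\in\pom}\ \frac1{r^n}\int_{B(\xi,r)\cap\om}\ \sup_{B(X,\delta(X)/2)}|E|^2\,\frac{dX}{\delta(X)}\le\ve_0 .
\end{equation}
\end{theorem}

These results apply to the Lam\'e system, to constant coefficient systems in general, and to all systems with continuous coefficients. No symmetry, transversal independence or Carleson condition is required of $A$. Note that continuity does not imply solvability, even for real equations \cite{CFK}.

For real equations the hypothesis $A\in\mathrm{VMO}$ is not needed. For systems it cannot be dropped from Theorems \ref{th:poisson} and \ref{th:pert}.

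\begin{theorem}\label{th:example}
Let $\om=\R^{n+1}_+=\{(x,t):t>0\}$ and $0<\kappa<1/2$. There is an elliptic system $L=L^*$, with $m=5$ and with coefficients that are smooth in $\om$ and satisfy $t|\nabla A|\lec1$, such that:
\begin{itemize}
\item[(i)] For some $\gamma>1/2$, the solution $u_f$ of the Dirichlet problem satisfies
\[
|u_f(x,t)|\lec\int_{\R^n}\frac{t^\gamma\,|f(y)|}{(t+|x-y|)^{n+\gamma}}\,dy,
\]
and $(\Di^L_p)$ and $(\wt\Di^L_p)$ are solvable for all $p\in(1,\infty)$.
\item[(ii)] None of $(\PD^L_p)$, $(\PR^L_p)$, $(\wt\PD^L_p)$, $(\wt\PR^L_p)$ is solvable for any $p\in(1,\infty)$.
\item[(iii)] For every $\ve>0$ there is a Hermitian $E$, with bounded support and $|E|\le\ve t^\kappa$, such that $L_1=-\dv(A+E)\nabla$ is elliptic and $(\Di^{L_1}_p)$ fails for every $p\in(1,\infty)$.
\end{itemize}
\end{theorem}

Taking real and imaginary parts gives a real symmetric system with the same properties. Thus, in the class of systems considered in \cite{MZ}, none of the implications from Poisson to Dirichlet problems in \cite[Theorem 1.7]{MZ} with exponents in $(1,\infty)$ can be reversed. Even the square Dini perturbation theorem is false in this class. The restriction $\kappa<1/2$ is explained in Remark \ref{rem:half}.

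The system is built around a solution $W$ that has zero Cauchy data although $|\nabla W|\approx t^{\gamma-1}$. Interior sources can produce $W$, but the conormal derivative does not detect it until the coefficients are perturbed. The main work is to show that $W$ is the only singular behaviour that occurs. Fitting coefficients to a prescribed solution goes back to De Giorgi \cite{DG}, and layers of increasing frequency to Pli\'s and Miller \cite{Pl,Mi}. The regularity proof follows the compactness method of Avellaneda and Lin \cite{AL}.

\subsection{Related results}
Stability under small Carleson perturbations was known for special classes of complex operators: $t$-independent systems with $p=2$ \cite{AA}, $t$-independent equations with De Giorgi--Nash--Moser bounds \cite{HMM}, and $p$-elliptic equations whose coefficients satisfy a Carleson condition \cite{DP}. Feneuil and Li \cite{FL} derive stability of the Poisson--Neumann problem for real equations from square function estimates and a fixed point argument, and Section \ref{sec:pert} follows the same pattern. Other links between Dirichlet and Poisson problems appear in \cite{MP,BMP}. Reverse H\"older inequalities for matrix-valued martingales, a probabilistic analogue of our setting, are studied in \cite{DT}. We do not treat large Carleson perturbations, and we do not know whether Theorem \ref{th:example} holds with $m=1$.

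\section{Preliminaries and notation}

The Hermitian product $\ip{\cdot}{\cdot}$ is linear in the first entry, and $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. In Sections 2--5, implicit constants may depend on $\om$, $A$ and the exponents. In this section $\om$ is either as in Theorem \ref{th:poisson} or the half-space.

\subsection{Geometry of domains and dyadic lattices}
An open set satisfies the \emph{corkscrew condition} if it contains a ball of radius $cr$ inside $B(\xi,r)$, for all $\xi\in\pom$ and $r<\diam\om$. The interior and exterior conditions refer to $\om$ and $\R^{n+1}\setminus\overline\om$. A \emph{chord-arc domain} has Ahlfors regular boundary and satisfies both of them, as well as the Harnack chain condition.

Let $\DD=\bigcup_j\DD_j$ be the David--Semmes lattice of $\sigma$, whose cubes have small boundaries \cite{DS}. A cube $Q\in\DD_j$ has side-length $\ell(Q)=2^{-j}$ and a center $x_Q$, with
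\[
B(x_Q,2c_1\ell(Q))\cap\pom\subset Q\subset B_Q:=B(x_Q,\ell(Q)).
\]
We set $U_Q=\{X\in\om\cap C_0B_Q:\delta(X)\ge\ell(Q)/C_0\}$, where $C_0$ is a large fixed constant.

\subsection{Maximal operators and Carleson functionals}
Let
\[
\MM h(\xi)=\sup_{r>0}r^{-n}\int_{B(\xi,r)}|h|\,d\sigma,\qquad \MM_sh=\MM(|h|^s)^{1/s}.
\]
Let $m_sG(X)$ be the $L^s$ average of $G$ on $B(X,\delta(X)/2)$, and let $\Gamma(\xi)=\{X\in\om:|X-\xi|<2\delta(X)\}$. We define
\begin{gather*}
\NN_sG(\xi)=\sup_{\Gamma(\xi)}m_sG,\qquad
\CC_sG(\xi)=\sup_{r>0}\frac1{r^n}\int_{B(\xi,r)\cap\om}m_sG,\\
\cA_sG(\xi)=\int_{\Gamma(\xi)}\frac{m_sG}{\delta^n},\qquad
\|G\|_{T^p_2}=\Big\|\Big(\int_{\Gamma(\cdot)}\frac{|G|^2}{\delta^{n+1}}\Big)^{1/2}\Big\|_p .
\end{gather*}
Other apertures and averaging radii give equivalent $L^p$ norms. For $p,s\in(1,\infty)$ we have \cite{CMS,HR,MPT,MZ}
\begin{equation}\label{eq:duality}
\int_\om|G||H|\lec\|\NN_sG\|_p\|\CC_{s'}H\|_{p'},\qquad
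\int_\om\frac{|G||H|}{\delta}\lec\|G\|_{T^p_2}\|H\|_{T^{p'}_2}.
\end{equation}
In both cases the norm of $G$ is recovered, up to constants, by testing with $H\in L^\infty_c(\om)$. Moreover, $\|\CC_sG\|_p\approx\|\cA_sG\|_p$, $\|\NN_s(\delta G)\|_p\lec\|\CC_sG\|_p$ and $\|\NN_2G\|_p\lec\|G\|_{T^p_2}$.

\begin{lemma}\label{lem:JN}
Let $\alpha_Q\ge0$ for $Q\in\DD$, let $U\ge0$ be a Borel function on $\pom$, and let $c>0$. Suppose that for every $\lambda>0$ and $R\in\DD$ the inequality
\[
\sum_{Q\subset R:\ \inf_QU\le\lambda}\alpha_Q^2{\bf 1}_Q\le\lambda^2
\]
holds on a subset of $R$ of measure at least $c\sigma(R)$. Then $S=(\sum_Q\alpha_Q^2{\bf1}_Q)^{1/2}$ satisfies $\|S\|_p\lec\|U\|_p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
Let $S_k$ be the part of $S$ formed by the cubes with $2^{k-1}<\inf_QU\le2^k$. These cubes lie in $\{U>2^{k-1}\}$, whose measure we call $\sigma_k$. By the John--Nirenberg lemma for such sums (see \cite[Lemma IV.1.12]{DS} and its proof), applied in the maximal cubes, $\|S_k\|_{2p}\lec2^k\sigma_k^{1/2p}$. On $\{U\le2^l\}$ we have $S\le\sum_{k\le l}S_k$, so
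\[
2^{lp}\sigma\{S>2^l\}\lec2^{lp}\sigma_{l+1}+\Big(\sum_{k\le l}2^{(k-l)/2}(2^{kp}\sigma_k)^{1/2p}\Big)^{2p}.
\]
Sum in $l$ and use Young's inequality.
\end{proof}

Set $\|E\|_*^2=\sup_{\xi,r}r^{-n}\int_{B(\xi,r)\cap\om}(m_\infty E)^2\delta^{-1}$. Then $\|E\|_{L^\infty}\lec\|E\|_*$. Chebyshev's inequality and Lemma \ref{lem:JN}, with $\alpha_Q^2=\fint_{U_Q}|EG|^2$, give the familiar bound
\begin{equation}\label{eq:mult}
\|EG\|_{T^p_2}\lec\|E\|_*\|\NN_2G\|_p .
\end{equation}

\subsection{Elliptic systems and boundary value problems}
By $A\in\mathrm{VMO}$ we mean that $A$ is bounded and elliptic on $\R^{n+1}$ and that its mean oscillation on balls of radius $r$ tends to zero uniformly as $r\to0$. We use the $W^{1,a}$ theory of such systems \cite{DK}. If $1<a<\infty$, $B$ is a ball of radius $r\lec1$, and $w\in W^{1,2}(2B)$ solves $Lw=\dv G$ or $L^*w=\dv G$, then
\begin{equation}\label{eq:vmo}
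\Big(\fint_B|\nabla w|^a\Big)^{1/a}\lec\frac1r\fint_{2B}|w|+\Big(\fint_{2B}|G|^a\Big)^{1/a}.
\end{equation}
The first term on the right can be omitted if $w$ has compact support in $B$.

Let $2^*=\frac{2(n+1)}{n-1}$ and $2_*=(2^*)'$. Let $Y^{1,2}_0$ be the completion of $C_c^\infty(\om)$ in the norm $\|\nabla w\|_{L^2}$. Hardy's inequality $\|w/\delta\|_{L^2}\lec\|\nabla w\|_{L^2}$ holds in this space. For $f\in\Lip_c(\pom)$, let $u_f$ be the solution of $Lu_f=0$ that differs by an element of $Y^{1,2}_0$ from a compactly supported Lipschitz extension of $f$.

\begin{definition}[\cite{MPT,MZ}]\label{def:problems}
Let $1<p<\infty$. Each problem below is \emph{solvable} if its estimate holds for all $f\in\Lip_c(\pom)$ and $H,\Xi\in L_c^\infty(\om)$, where $v\in Y^{1,2}_0$ solves $Lv=H-\dv\Xi$:
\begin{align*}
(\Di^L_p)&:\quad \|\NN_{2^*}u_f\|_p\lec\|f\|_p,\\
(\wt\Di^L_p)&:\quad \|\delta\nabla u_f\|_{T^p_2}\lec\|f\|_p,\\
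(\PD^L_p)&:\quad \|\NN_{2^*}v\|_p\lec\|\CC_{2_*}(\delta H)\|_p+\|\CC_2\Xi\|_p,\\
(\PR^L_p)&:\quad \|\NN_2(\nabla v)\|_p\lec\|\CC_{2_*}H\|_p+\|\CC_2(\Xi/\delta)\|_p,\\
(\wt\PD^L_p)&:\quad \|\delta\nabla v\|_{T^p_2}\lec\|\CC_2\Xi\|_p\quad\text{when }H=0,\\
(\wt\PR^L_p)&:\quad \|\NN_2(\nabla v)\|_p\lec\|\Xi\|_{T^p_2}\quad\text{when }H=0.
\end{align*}
\end{definition}

For every elliptic system,
\begin{equation}\label{eq:known}
(\PD^L_p)\iff(\PR^{L^*}_{p'})\implies(\Di^L_p),\qquad(\wt\PD^L_p)\iff(\wt\PR^{L^*}_{p'}).
\end{equation}
The equivalences come from \eqref{eq:duality} (see \cite{MPT} and \cite[Section 1]{MZ}), and the implication is \cite[Theorem 1.7(1)]{MZ}.

We say that $w$ \emph{has data} $(H,\Xi)$ if $\delta H,\Xi\in L^2(\om)$, $w\in Y^{1,2}_0$ and $L^*w=H-\dv\Xi$. For such $w$ put
\[
\ell_w(f)=\int_\om\ip{\nabla\Psi}{A^*\nabla w-\Xi}-\ip{\Psi}{H},
\]
where $\Psi$ is a compactly supported Lipschitz extension of $f$. Adding an element of $Y^{1,2}_0$ to $\Psi$ does not change the value, so we may take $\Psi=u_f$ and obtain
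\begin{equation}\label{eq:green}
\ell_w(f)=-\int_\om\big(\ip{\nabla u_f}{\Xi}+\ip{u_f}{H}\big).
\end{equation}
If $\ell_w(f)=\int\ip fb\,d\sigma$ for all $f$, we call $b=\partial_\nu w$ the \emph{conormal derivative} of $w$. The next lemma follows at once from \eqref{eq:green}, \eqref{eq:duality} and Caccioppoli's inequality.

\begin{lemma}\label{lem:flux}
\textup{(a)} If $(\Di^L_p)$ is solvable and $w$ has data $(H,\Xi)$, then
\[
\|\partial_\nu w\|_{p'}\lec\|\CC_{2_*}H\|_{p'}+\|\CC_2(\Xi/\delta)\|_{p'}.
\]
Conversely, this bound for $\Xi=0$ and $H\in L_c^\infty(\om)$ implies $(\Di^L_p)$.

\textup{(b)} $(\wt\Di^L_p)$ is solvable if and only if $\|\partial_\nu w\|_{p'}\lec\|\Xi\|_{T^{p'}_2}$ whenever $w$ has data $(0,\Xi)$. It suffices to check this for $\Xi\in L^\infty_c(\om)$.
\end{lemma}

\section{A pointwise Rellich-type inequality and the Poisson problems}

In this section $\om$ and $A$ are as in Theorem \ref{th:poisson}. Functions in $Y^{1,2}_0$ are extended by zero, and we write $g_w=(|\nabla w|+|w|/\delta){\bf1}_\om$.

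\begin{proposition}\label{pr:rellich}
Let $1<a<\frac{n+1}n$. Suppose that $w$ has data $(H,\Xi)$ and that $b=\partial_\nu w\in L^1(\sigma)$. Set
\begin{equation}\label{eq:F}
F=\MM b+\CC_{2_*}H+\MM_a(\NN_2\Xi).
\end{equation}
Then, for every $\xi\in\pom$ and for cones of any fixed aperture,
\[
\sup_{r>0}\Big(\fint_{B(\xi,r)}|\nabla w|^a\Big)^{1/a}+\NN_2g_w(\xi)\lec F(\xi).
\]
\end{proposition}

\begin{proof}
Let $D(r)$ be the $L^a$ average of $\nabla w$ on $B(\xi,r)$. By the definition of $b$, we have $L^*w=\mu-\dv\Xi$ in $\R^{n+1}$, where $\mu=H\,dX+b\,d\sigma$. Note that $|\mu|(B(\xi,2r))\lec r^nF(\xi)$. Since $a<\frac{n+1}n$, the gradient of the Newtonian potential of $\mu|_{B(\xi,2r)}$ is locally in $L^a$, and we obtain
\begin{equation}\label{eq:G}
L^*w=\dv G\ \text{ in }B(\xi,2r),\qquad\Big(\fint_{B(\xi,2r)}|G|^a\Big)^{1/a}\lec F(\xi).
\end{equation}

We claim that there are $r_0,C>0$, independent of $w$ and $\xi$, such that
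\begin{equation}\label{eq:step}
D(r)\le\tfrac12D(2r)+CF(\xi)\qquad\text{for }r\le r_0.
\end{equation}
Suppose not. After rescaling and normalizing we find functions $w_i$ on $B(0,2)$ with
\[
D_i(2)=1,\qquad D_i(1)>\tfrac12,\qquad-\dv A_i^*\nabla w_i=\dv G_i,
\]
where $G_i\to0$ in $L^a$. As the radii tend to zero and $A\in\mathrm{VMO}$, a subsequence of $A_i$ converges to a constant elliptic $A_0$ in every $L^s$, $s<\infty$. Each $w_i$ vanishes on an exterior corkscrew ball of fixed radius, so the $w_i$ are bounded in $W^{1,a}(B(0,2))$. Any weak limit solves a constant coefficient elliptic system in the whole ball, hence is real analytic. It also vanishes on an open set, so it is zero. Thus $w_i\to0$ in $L^a$, and \eqref{eq:vmo} gives $D_i(1)\to0$. This contradiction proves \eqref{eq:step}.

For $r\ge r_0$ we have $D(r)\lec\|\nabla w\|_{L^a}\lec F(\xi)$, by \eqref{eq:G} and \eqref{eq:vmo} on a ball containing $\overline\om$. Iterating \eqref{eq:step} gives $D(r)\lec F(\xi)$ for all $r$.

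Finally, let $X$ lie in a cone at $\xi$ and put $B'=B(X,\frac34\delta(X))$. The interior energy estimate gives
\[
m_2g_w(X)\lec\frac1{\delta(X)}\fint_{B'}|w|+\delta(X)\Big(\fint_{B'}|H|^{2_*}\Big)^{1/2_*}+\Big(\fint_{B'}|\Xi|^2\Big)^{1/2}.
\]
The first term is $\lec D(C\delta(X))$, by Poincar\'e's inequality and the exterior corkscrew condition. The other two are $\lec\CC_{2_*}H(\xi)+\MM_a(\NN_2\Xi)(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Assume $(\Di^L_p)$ and let $q=p'$. Lemma \ref{lem:flux}(a) and Proposition \ref{pr:rellich} with $a<q$ give $(\PR^{L^*}_q)$. Together with \eqref{eq:known}, this proves \eqref{eq:equiv}.

To lower the exponent, let $w$ have data $(H,0)$ with $H\in L_c^\infty(\om)$. The function $F=\MM b+\CC_{2_*}H$ is lower semicontinuous and belongs to $L^q(\sigma)$. Put $F_1=\cA_{2_*}H+\CC_{2_*}H$ and $\lambda_0=(\fint_\pom F^q)^{1/q}$. For $\lambda>\lambda_0$ take a Whitney covering of $O_\lambda=\{F>\lambda\}$ by balls $B$ centered on $\pom$. We arrange that the sets $20B\cap\pom$ lie in $O_\lambda$ and have bounded overlap, and that a fixed dilate of each $B$ contains a point $\xi_B$ with $F(\xi_B)\le\lambda$.

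Fix such a ball, of radius $r$. Let $\zeta\in C_c^\infty(3B)$ equal $1$ on $2B$, with $|\nabla\zeta|\lec1/r$. Then $\zeta w$ has data
\[
\big(\zeta H-(A^*\nabla w)\nabla\zeta,\ A^*(w\otimes\nabla\zeta)\big)
\]
and conormal derivative $\zeta b$. By Lemma \ref{lem:flux}(a),
\[
\int_{2B}|b|^q\,d\sigma\lec\int_{20B}\big(F_1+r^{-1}\cA_2(g_w{\bf1}_{3B})\big)^q\,d\sigma .
\]
Let $0<\rho<1$, and split the integral defining $\cA_2(g_w{\bf1}_{3B})(\xi)$ at $\delta=\rho r$. For $\delta<\rho r$ we use Proposition \ref{pr:rellich} at $\xi$. For $\delta\ge\rho r$ we use it at $\xi_B$, with a large aperture. This gives
\[
r^{-1}\cA_2(g_w{\bf1}_{3B})\lec\rho F+C_\rho\lambda.
\]
Since $\MM b\lec\MM(b{\bf1}_{2B})+\lambda$ on $B$, it follows that
\[
\int_BF^q\,d\sigma\lec\int_{20B}(\rho^qF^q+F_1^q)\,d\sigma+C_\rho\lambda^q\sigma(B).
\]
We sum over $B$, take $\rho$ small and absorb the first term:
\[
\int_{O_\lambda}F^q\,d\sigma\lec\lambda^q\sigma(O_\lambda)+\int_{O_\lambda}F_1^q\,d\sigma .
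\]
Multiply by $\ve\lambda^{\ve-1}$ and integrate over $(\lambda_0,T)$. With $F_T=\min(F,T)$ we get
\[
\int F^qF_T^\ve\,d\sigma\lec\lambda_0^{q+\ve}+\ve\int F_T^{q+\ve}\,d\sigma+\int F_1^qF_T^\ve\,d\sigma .
\]
For small $\ve$ we use Young's inequality, absorb, and let $T\to\infty$. The result is
\[
\|b\|_{q+\ve}\lec\|F\|_{q+\ve}\lec\lambda_0+\|F_1\|_{q+\ve}\lec\|\CC_{2_*}H\|_{q+\ve}.
\]
Lemma \ref{lem:flux}(a) now gives $(\Di^L_{p_0})$ for $p_0=(q+\ve)'$.
\end{proof}

\section{Square function estimates}

Let $\om$ be a bounded chord-arc domain and $A\in\mathrm{VMO}$, and assume $(\Di^L_p)$. Fix $p_0\in(1,p)$ such that $(\Di^L_{p_0})$ is solvable. In this section $q=p_0'$. The letter $w$ denotes a function with data $(H,0)$, $H\in L_c^\infty(\om)$, and $b$ and $F$ are as in \eqref{eq:F}. Thus $\|F\|_q\lec\|\CC_{2_*}H\|_q$.

There is $s_1>2$, with $s_1'<p$, such that
\begin{equation}\label{eq:higher}
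\Big(\fint_Bg_w^{s_1}\Big)^{1/s_1}\lec\inf_{B\cap\pom}\MM_qF
\end{equation}
whenever $B$ is centered on $\pom$ and $H=0$ on a fixed large dilate of $B$. Indeed, if $p\le2$ we take $s_1=q$, apply \eqref{eq:vmo} on Whitney balls, and use $\NN_2g_w\lec F$. If $p>2$ we take $s_1$ close to $2$ and use Meyers' reverse H\"older inequality at the boundary, Hardy's inequality, and the bound for solid averages in Proposition \ref{pr:rellich}. We fix $s$ with
\[
s_1'<s<\min(2,p).
\]

For $u=u_f$ and $Q\in\DD$ put $c_Q=\fint_{U_Q}u$ and
\[
o_Q=\Big(\fint_{U_Q}|\delta\nabla u|^2\Big)^{1/2},\qquad
\omega_Q=\sup_{\rho\ge1}\rho^{-1/2}\Big(\fint_{\rho B_Q}|\delta\nabla u|^s{\bf1}_\om\Big)^{1/s}.
\]
By \eqref{eq:vmo}, $o_Q\lec\omega_Q$. We will use the weighted Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\inf_c\int_{B\cap\om}|u-c|^s\lec\int_{CB\cap\om}|\delta\nabla u|^s
\end{equation}
for balls $B$ centered on $\pom$. It follows from the corresponding inequality in John domains \cite{HS}, since $\om$ is a uniform domain.

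We call $Q$ \emph{$\ve$-good} if $\ell(Q)\le\ve$ and the following holds after rescaling to $x_Q=0$ and $\ell(Q)=1$. There are a hyperplane $P$ and $\vartheta>0$ such that
\[
\Big|\int\vp\,d\sigma-\vartheta\int_P\vp\,d\mathcal H^n\Big|\le\ve
\]
for all $1$-Lipschitz $\vp$ supported in $B(0,1/\ve)$. The set $\pom$ is uniformly rectifiable \cite{DJ}, so the squares of its $\alpha$-numbers satisfy a Carleson condition \cite[Theorem 1.2]{Tol}. Hence, for each $\ve$, the cubes that are not $\ve$-good satisfy a Carleson packing condition.

Given $\ve$, let $\Theta_Q(h)$ be the supremum of $\sigma(Q)^{-1}|\int\vp h\,d\sigma|$ over real $\vp$ supported in $\ve^{-1}B_Q$, with $\Lip(\vp)\le1/\ell(Q)$ and $\int\vp\,d\sigma=0$. Then
\begin{equation}\label{eq:weak}
\sigma\Big\{\sum_Q\Theta_Q(h)^2{\bf1}_Q>\lambda^2\Big\}\lec_\ve\frac{\|h\|_1}\lambda .
\end{equation}
Indeed, for any choice of such functions $\vp_Q$, the map $h\mapsto(\sigma(Q)^{-1}{\bf1}_Q\int\vp_Qh\,d\sigma)_Q$ is bounded from $L^2$ to $L^2(\ell^2)$ by almost orthogonality. Its kernel satisfies H\"ormander's condition, and both bounds are independent of the choice.

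The next lemma says that the interior oscillation of $u$ can be read from the product of $f$ with a conormal derivative that points in a suitable direction.

\begin{lemma}\label{lem:compact}
Given $K,\eta>0$, there is $\ve>0$ with the following property. For every $u=u_f$ and every $\ve$-good cube $Q$ there is a unit vector $\nu_Q\in\bC^m$ such that
\begin{equation}\label{eq:compact}
o_Q\le\eta\,\omega_Q+\ve^{-1}\Theta_Q\big(\ip{f-c_Q}b\big)
\end{equation}
for every $w$ that satisfies
\begin{equation}\label{eq:admissible}
H=0\ \text{ on }\ve^{-1}B_Q,\qquad\inf_Q\MM_qF\le K,\qquad\re\fint_Q\ip{\nu_Q}b\,d\sigma\ge\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u-c_Q$, and let $\vp\in C_c^\infty(\R^{n+1})$ be real with $H=0$ on its support. Take $\Psi=\vp v$ in the definition of $\ell_w$, and test $Lv=0$ with $\vp w$. This gives
\begin{equation}\label{eq:wronskian}
\int\vp\,\ip{f-c_Q}b\,d\sigma=\int_\om\ip{A(v\otimes\nabla\vp)}{\nabla w}-\ip{A\nabla v}{w\otimes\nabla\vp}.
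\end{equation}
Denote the right-hand side by $\mathcal W(v,w;\vp)$.

Suppose that the lemma fails for $\ve_i\to0$, solutions $u_i$ and cubes $Q_i$. Rescale so that $x_{Q_i}=0$ and $\ell(Q_i)=1$, and normalize so that $\omega_{Q_i}=1$. Then $\eta<o_{Q_i}\lec1$. We pass to subsequences without comment. We have $A_i\to A_0$ in every $L^a_{\rm loc}$, $a<\infty$, with $A_0$ constant. Also $\sigma_i\to\vartheta\,\mathcal H^n|_P$ for some $\vartheta>0$, and by Ahlfors regularity $\partial\om_i\to P$ locally. By the two corkscrew conditions, $\om_i$ converges to one of the half-spaces bounded by $P$. We write this half-space as $\{t>0\}$.

\emph{Step 1: the choice of direction.} Let $v_i=u_i-c_{Q_i}$. By \eqref{eq:poincare} and a telescoping sum, the $L^s$ averages of $v_i$ and $\delta\nabla v_i$ on $B(0,\rho)\cap\om_i$ are $\lec\rho^{1/2}$, for each $\rho\ge1$ and large $i$. By \eqref{eq:vmo}, $v_i$ converges locally uniformly and weakly in $W^{1,2}_{\rm loc}$ to a solution $v$ of $\dv A_0\nabla v=0$ in $\{t>0\}$, which satisfies the same bounds. The function $v$ is not constant, since otherwise Caccioppoli's inequality would give $o_{Q_i}\to0$.

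For $e\in\bC^m$, the conormal derivative of the function $te$ with respect to $A_0^*$ is the constant $b_e=-(A_0^*)_{tt}e$. The map $e\mapsto b_e$ is invertible. So there is a vector $\Tr\vp\in\bC^m$ such that, in the half-space,
\[
\mathcal W(v,te;\vp)=\ip{\Tr\vp}{b_e}\qquad\text{for all }e\in\bC^m .
\]
For a solution that is smooth up to $P$, integration by parts shows that $\Tr\vp=\int_P\vp v$.

We claim that $\Tr\vp\ne0$ for some $\vp$ with $\int_P\vp=0$. Otherwise $\Tr\vp=c\int_P\vp$ for some $c\in\bC^m$ and all $\vp$. The same then holds for any mollification of $v$ in the horizontal variables. Such a mollification is smooth up to $P$, because the system can be solved for $\partial_t^2v$. It therefore equals $c$ on $P$. As it grows sublinearly, the boundary Lipschitz estimate for constant coefficients shows that it is constant. Hence $v$ is constant, which is false. We fix $\vp$ as in the claim and set $\nu=\Tr\vp/|\Tr\vp|$.

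\emph{Step 2: the contradiction.} By assumption there are $w_i$ that satisfy \eqref{eq:admissible} with this $\nu$ and violate \eqref{eq:compact}. We rescale them so that their gradients keep their size. Then
\begin{equation}\label{eq:theta0}
\Theta_{Q_i}\big(\ip{f_i-c_{Q_i}}{b_i}\big)\le\ve_i\,o_{Q_i}\to0 .
\end{equation}
By \eqref{eq:higher}, $w_i$ converges weakly in $W^{1,s_1}_{\rm loc}(\R^{n+1})$. The limit vanishes for $t<0$ and solves the adjoint system for $t>0$. The $L^2$ averages of its gradient on the balls $B(0,\rho)$, $\rho\ge1$, are bounded. By the boundary $C^2$ estimate for constant coefficients, it equals $te$ for some $e$.

On compact sets we have $b_i\,d\sigma_i=-\dv A_i^*\nabla w_i$ for large $i$, so $b_i\,d\sigma_i\to b_e\,d\mathcal H^n|_P$ as distributions. The $b_i$ are locally bounded in $L^q(\sigma_i)$. By the small boundaries property, ${\bf1}_{Q_i}$ can be approximated in $L^{q'}(\sigma_i)$, uniformly in $i$, by functions with a common Lipschitz bound. It follows that $\fint_{Q_i}b_i\,d\sigma_i\to b_e/\vartheta$. In particular $\re\ip\nu{b_e}\ge\vartheta/4$.

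Fix a test function $\vp_0$ with $\int_P\vp_0=1$. Choose $\theta_i\to0$ so that $\vp_i=\vp-\theta_i\vp_0$ has $\sigma_i$-integral zero. The integrand of $\mathcal W(v_i,w_i;\vp_i)$ is $\lec(|v_i|+\delta|\nabla v_i|)g_{w_i}$. It is uniformly integrable, because $1/s+1/s_1<1$. Away from $P$ we can pass to the limit, since $v_i$, $w_i$ and $A_i$ converge strongly and the gradients converge weakly. Thus
\[
\mathcal W(v_i,w_i;\vp_i)\to\ip{\Tr\vp}{b_e}\ne0 .
\]
This contradicts \eqref{eq:wronskian} and \eqref{eq:theta0}.
\end{proof}

Solvability provides test functions in every direction.

\begin{lemma}\label{lem:test}
There are $K\ge1$ and $c,\tau\in(0,1)$ with the following property. For every $R\in\DD$ and every unit vector $\nu$ there are a function $w$ and a set $G\subset R$ such that
\begin{itemize}
\item[(a)] $H$ is supported in $\{\delta\ge\tau\ell(R)\}$ and $\|F\|_q^q\lec\sigma(R)$;
\item[(b)] $\sigma(G)\ge c\sigma(R)$ and $\MM_qF\le K$ on $G$;
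\item[(c)] $\re\fint_Q\ip\nu b\,d\sigma\ge\frac12$ for every cube $Q\subset R$ that meets $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=\ell(R)$ and $B=B(x_R,c_1\ell)$. For a suitable fixed $C$ and all small $\tau$, the set $Z=B\cap\om\cap\{\tau\ell\le\delta\le C\tau\ell\}$ has measure $|Z|\approx\tau\ell^{n+1}$. Take $H=-2\sigma(R)|Z|^{-1}{\bf1}_Z\,\nu$. Then $\CC_{2_*}H\lec(1+\dist(\cdot,R)/\ell)^{-n}$, so (a) holds with a constant independent of $\tau$.

Given $\rho>0$, the small boundaries property provides a Lipschitz function $\vp$, supported in $2B_R$ and equal to $1$ on $B$, with $|\nabla\vp|\lec_\rho1/\ell$ and $\|\vp-{\bf1}_R\|_{p_0}\le\rho\,\sigma(R)^{1/p_0}$. By Hardy's inequality and the energy estimate,
\[
\fint_Z|u_{\vp\nu}-\nu|^2\lec\frac{(\tau\ell)^2}{|Z|}\int_\om|\nabla(u_{\vp\nu}-\vp\nu)|^2\lec_\rho\tau .
\]
By \eqref{eq:green}, $\int\vp\ip\nu b\,d\sigma=2\sigma(R)\fint_Z\ip{u_{\vp\nu}}\nu$. Choosing first $\rho$ and then $\tau$ small, we obtain $\re\int_R\ip\nu b\,d\sigma\ge\sigma(R)$.

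Let $G_0$ be what remains of $R$ after removing the maximal cubes $Q\subset R$ for which the inequality in (c) fails. Then
\[
\sigma(R)\le\tfrac12\sigma(R)+\|b\|_q\,\sigma(G_0)^{1/p_0},
\]
so $\sigma(G_0)\gtrsim\sigma(R)$. Take $G=G_0\cap\{\MM_qF\le K\}$ with $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:square}]
Let $K$ be given by Lemma \ref{lem:test}, let $\eta>0$ be a small constant to be fixed below, and let $\ve$ be given by Lemma \ref{lem:compact}. Put
\[
\alpha_Q=(o_Q-\eta\,\omega_Q)_+,\qquad U=\MM_{p_0}(\NN_{2^*}u+|f|).
\]
Then $\|U\|_p\lec\|f\|_p$ and $o_Q+|c_Q|\lec\inf_QU$. We claim that
\begin{equation}\label{eq:alpha}
\Big\|\Big(\sum_Q\alpha_Q^2{\bf1}_Q\Big)^{1/2}\Big\|_p\lec_\eta\|f\|_p .
\end{equation}
For the cubes that are not $\ve$-good, this follows from their packing condition and Lemma \ref{lem:JN}.

In Lemma \ref{lem:test} we have $|\fint_Qb\,d\sigma|\le C_1K$ for every cube $Q$ that meets $G$. Split the $\ve$-good cubes into finitely many families $\mathcal G_\nu$, indexed by unit vectors $\nu$, so that $|\nu_Q-\nu|\le(4C_1K)^{-1}$ for $Q\in\mathcal G_\nu$. We check the hypothesis of Lemma \ref{lem:JN}, up to a constant factor, for one such family.

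Fix $\lambda$ and $R$. We may assume that $\inf_RU\le\lambda$, since otherwise the sum is empty. Take $w$ and $G$ from Lemma \ref{lem:test}. Let $Q\in\mathcal G_\nu$ be a subcube of $R$ that meets $G$, with $\inf_QU\le\lambda$ and $\ell(Q)\le\tau\ve\ell(R)$. Then \eqref{eq:admissible} holds and $\ve^{-1}B_Q\subset2B_R$, so
\[
\alpha_Q\lec_\ve\Theta_Q\big(\ip fb{\bf1}_{2B_R}\big)+\lambda\,\Theta_Q(b{\bf1}_{2B_R}).
\]
By H\"older's inequality, $\int_{2B_R}(|f|+\lambda)|b|\,d\sigma\lec\lambda\sigma(R)$. By \eqref{eq:weak}, the sum of $\alpha_Q^2{\bf1}_Q$ over these cubes is $\lec_\ve\lambda^2$ on half of $G$. The larger subcubes of $R$ with $\inf_QU\le\lambda$ belong to boundedly many generations, and each has $\alpha_Q\lec\lambda$. So Lemma \ref{lem:JN} applies, and \eqref{eq:alpha} follows.

Write $o_j=\sum_{Q\in\DD_j}o_Q{\bf1}_Q$, and define $\alpha_j$ and $\omega_j$ in the same way. Let $\xi\in Q\in\DD_j$ and $i\ge0$. Splitting $2^iB_Q\cap\om$ into the layers $\delta\approx2^{-l}$, we get
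\[
\fint_{2^iB_Q}|\delta\nabla u|^s{\bf1}_\om\lec\sum_{l\ge j-i-C}2^{-(l-j+i)}\MM(o_l^s)(\xi).
\]
Since $s<2$, this gives $\omega_j\lec\sum_l2^{-|l-j|/2}\MM_so_l$. Therefore
\[
o_j\le\alpha_j+C\eta\sum_l2^{-|l-j|/2}\MM_so_l .
\]
Let $j_0$ be the first generation of $\DD$. For $0<\theta<1/4$, let $I_\theta$ be the $L^p(\ell^2)$ norm of $(2^{-\theta(j-j_0)}o_j)_j$. It is finite, because $o_j\lec U$. As $s<\min(2,p)$, the Fefferman--Stein maximal inequality and \eqref{eq:alpha} give
\[
I_\theta\le C_\eta\|f\|_p+C\eta I_\theta,
\]
with $C$ independent of $\theta$ and $\eta$. Fix $\eta=1/(2C)$ and let $\theta\to0$. We obtain
\[
\|\delta\nabla u\|_{T^p_2}\lec\|(o_j)_j\|_{L^p(\ell^2)}\lec\|f\|_p,
\]
which is $(\wt\Di^L_p)$. By Lemma \ref{lem:flux}(b) and Proposition \ref{pr:rellich}, every $w$ with data $(0,\Xi)$ now satisfies
\begin{equation}\label{eq:tent}
\|\partial_\nu w\|_{p'}+\|\NN_2(\nabla w)\|_{p'}\lec\|\Xi\|_{T^{p'}_2}.
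\end{equation}
This contains $(\wt\PR^{L^*}_{p'})$, and $(\wt\PD^L_p)$ follows from \eqref{eq:known}.
\end{proof}

\section{Stability under Carleson perturbations}\label{sec:pert}

\begin{proof}[Proof of Theorem \ref{th:pert}]
Suppose first that $\|E\|_*$ is small. Given $H,\Xi\in L_c^\infty(\om)$, let $w_0$ have data $(H,\Xi)$ and let $w_{k+1}$ have data $(0,-E^*\nabla w_k)$, both with respect to $L$. Since $\|E\|_{L^\infty}$ is small, $w=\sum_kw_k$ converges in $Y^{1,2}_0$. It solves $L_1^*w=H-\dv\Xi$, and its functional $\ell_w$, formed with $A+E$, equals $\sum_k\ell_{w_k}$. By \eqref{eq:tent} and \eqref{eq:mult},
\[
\|\partial_\nu w_{k+1}\|_{p'}+\|\NN_2(\nabla w_{k+1})\|_{p'}\lec\|E\|_*\|\NN_2(\nabla w_k)\|_{p'}.
\]
The terms therefore decay geometrically. So $w$ inherits the bounds that Lemma \ref{lem:flux}(a) and Theorem \ref{th:poisson} give for $w_0$. This proves $(\Di^{L_1}_p)$ and $(\PR^{L_1^*}_{p'})$, and hence also $(\PD^{L_1}_p)$.

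Now assume \eqref{eq:dahlberg}. For small $\tau$, the matrix $E'=E{\bf1}_{\{\delta<\tau\}}$ satisfies $\|E'\|_*^2\lec\ve_0$, as one sees by covering $\{\delta<2\tau\}$ with balls of radius $\approx\tau$. Thus the first case applies to $L_2=-\dv(A+E')\nabla$. Let $u_1$ and $u_2$ be the solutions for $L_1$ and $L_2$ with boundary values $f$, and put $E''=E-E'$. Then
\[
L_1(u_1-u_2)=\dv(E''\nabla u_2),\qquad L_2(u_1-u_2)=\dv(E''\nabla u_1).
\]
By the first equation, Caccioppoli's inequality and $(\Di^{L_2}_p)$,
\[
\|\nabla u_1\|_{L^2(\{\delta\ge\tau\})}\lec\|\nabla u_2\|_{L^2(\{\delta\ge\tau\})}\lec_\tau\|f\|_p.
\]
The second equation and $(\PD^{L_2}_p)$ then give $\|\NN_{2^*}(u_1-u_2)\|_p\lec_\tau\|f\|_p$.
\end{proof}

\section{A counterexample for systems with $L^\infty$ coefficients}

In this section $\om=\R^{n+1}_+$, and we fix $\gamma\in(\frac12,1-\kappa)$.

\subsection{Construction of the system}
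Choose real functions $\chi\in C_c^\infty(-\frac34,\frac34)$ and $\wt\chi\in C_c^\infty(-1,1)$, with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$ and $\wt\chi=1$ on $[-\frac34,\frac34]$. For large integers $\Lambda$ and $N$ put
\[
k_j=N\Lambda^j,\qquad\chi_j(t)=\chi(-\log_\Lambda t-j),\qquad\wt\chi_j(t)=\wt\chi(-\log_\Lambda t-j).
\]
Let $e_1,\dots,e_5$ be the standard basis of $\bC^5$. For $l\in\{1,2\}$ let $e_{j,l}=e_l$ if $j$ is even and $e_{j,l}=e_{l+2}$ if $j$ is odd. Define
\[
\Phi(x,t)=\frac1{\sqrt2}\sum_{j\in\mathbb Z}\sum_{l=1}^2\chi_j(t)\,e^{ik_jx_l}e_{j,l},\qquad W=t^\gamma\Phi .
\]
At each height at most two consecutive values of $j$ occur. Hence $|\Phi|=1$, $\ip{\partial_t\Phi}\Phi=0$, and $t|\partial_t\Phi|\le C/\log\Lambda$. We fix $\Lambda$ so large that
\[
V:=\tfrac14+(\gamma-\tfrac12)^2-t^2|\partial_t\Phi|^2\qquad\text{satisfies}\qquad\inf V>\tfrac14 .
\]
Until $N$ is fixed in Lemma \ref{lem:onestep}, implicit constants are independent of $N$. In particular $|\nabla_x\Phi|\approx N/t$.

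Let $\Pi_{j,l}$ be the orthogonal projection onto $e_{j,l}$. For $\xi=(\xi_1,\dots,\xi_n)\in(\bC^5)^n$ set
\[
\beta_l(t)=-\sum_j\frac{\wt\chi_j(t)}{2k_jt}\,\Pi_{j,l},\qquad S\xi=-i(\beta_1\xi_1+\beta_2\xi_2).
\]
Then $|\beta_l|\lec1/N$ and
\begin{equation}\label{eq:S}
S\nabla_x\Phi=-\frac\Phi{2t},\qquad-i\sum_l\beta_l'\,\partial_{x_l}\Phi=\frac\Phi{2t^2}.
\end{equation}
Next let
\[
Z=t^{-\gamma}\,\nabla_x(-\Delta_x)^{-1}\Big(\partial_t^2W+\frac W{2t^2}\Big),
\]
where $(-\Delta_x)^{-1}$ multiplies $e^{ik_jx_l}$ by $k_j^{-2}$. Then $|Z|\lec1/(Nt)$. At each height, every component of $W$ is a single exponential in $x$, so
\begin{equation}\label{eq:Z}
\ip Z{\nabla_x\Phi}=t^{-\gamma}\Big\langle\partial_t^2W+\frac W{2t^2},\Phi\Big\rangle=\frac{\gamma(\gamma-1)+\frac12}{t^2}-|\partial_t\Phi|^2=\frac V{t^2}.
\end{equation}

At a given point, write $\xi=a\nabla_x\Phi+\eta$ with $a\in\bC$ and $\eta\perp\nabla_x\Phi$. We define Hermitian matrices $B$ and $A$ by their quadratic forms. Here $\tau\in\bC^5$ stands for the vertical derivative:
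\begin{gather*}
\ip{B\xi}\xi=|\eta|^2+\frac V{t^2}|a|^2+2\re\ip{aZ}\eta,\\
\qq(\xi,\tau):=\ip{A(\xi,\tau)}{(\xi,\tau)}=|\tau|^2+2\re\ip{S\xi}\tau+\ip{B\xi}\xi .
\end{gather*}
By \eqref{eq:S},
\[
\qq=\Big|\tau-\frac{a\Phi}{2t}\Big|^2+\Big(V-\frac14\Big)\frac{|a|^2}{t^2}+|\eta|^2+O\Big(\frac{|\eta|}N\Big(|\tau|+\frac{|a|}t\Big)\Big).
\]
So for large $N$,
\begin{equation}\label{eq:form}
\qq(\xi,\tau)\approx|\tau|^2+|\eta|^2+|a|^2/t^2 .
\end{equation}
Since $|\xi|^2\approx|\eta|^2+N^2|a|^2/t^2$, we get $N^{-2}\lec A\lec1$. The matrix $A$ is smooth, $t^k|\nabla^kA|\lec_{k,N}1$, and
\begin{equation}\label{eq:scaling}
A(\Lambda^2X)=A(X),\qquad W(\Lambda^2X)=\Lambda^{2\gamma}W(X).
\end{equation}
For $t\le1$ only indices $j\ge0$ occur. There $A$ and $\Phi$ have period $h=2\pi/N$ in each horizontal variable.

We have $A(\xi,\tau)=(B\xi+S^*\tau,\ \tau+S\xi)$, and therefore
\[
Lu=-\partial_t^2u-\dv_x(B\nabla_xu)+i\sum_l\beta_l'\,\partial_{x_l}u .
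\]
By \eqref{eq:Z}, $B\nabla_x\Phi=Z$. Together with \eqref{eq:S} and the definition of $Z$, this gives
\[
LW=0,\qquad L(tc)=0\quad\text{for all }c\in\bC^5 .
\]
Both solutions vanish at $t=0$. They have locally finite energy, because $\gamma>1/2$.

For a local solution $u$, we understand $\partial_\nu u$ as the boundary distribution $\Psi\mapsto\int\ip{\nabla\Psi}{A\nabla u}$. Then
\begin{equation}\label{eq:fluxes}
\partial_\nu(tc)=-c,\qquad\partial_\nu W=0 .
\end{equation}
For the second identity, note that the vertical part of $A\nabla W$ is $\partial_tW-W/(2t)$. It has size $O(t^{\gamma-1})$ and horizontal frequencies $\gtrsim1/t$. So its integral at height $t$ against a test function is $O(t^\gamma)$.

\subsection{Boundary regularity}
The ellipticity degenerates as $N\to\infty$. The following Korn-type inequality shows that only the oscillation $\Phi$ escapes control.

\begin{lemma}\label{lem:korn}
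Fix $t$, let $U\in W^{1,2}(\R^n;\bC^5)$, and write $\nabla_xU=a_0\nabla_x\Phi+\eta$ as above. Then $U=v+a\Phi$, where $a$ is scalar and
\[
\|\nabla_xv\|_{L^2}+\|\nabla_xa\|_{L^2}\lec\|\eta\|_{L^2},\qquad\|a\|_{L^2}\le\|a_0\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Choose $j$ with $\chi_j(t)^2\ge1/2$. Let ${\bf e}_l$ be the $l$-th coordinate vector of $\R^n$. Take the $e_{j,l}$ component of the identity for $\nabla_xU$, evaluate its Fourier transform at $z+k_j{\bf e}_l$, and take the exterior product with $z+k_j{\bf e}_l$. The gradient disappears, and we are left with
\[
k_j\,|z\wedge{\bf e}_l|\,|\widehat{a_0}(z)|\le2(|z|+k_j)\,|\widehat\eta(z+k_j{\bf e}_l)|,\qquad l=1,2.
\]
As $|z\wedge{\bf e}_1|+|z\wedge{\bf e}_2|\ge|z|$, we get $\|\min(|z|,k_j)\widehat{a_0}\|_{L^2}\lec\|\eta\|_{L^2}$. Define $a$ by $\widehat a=\widehat{a_0}{\bf1}_{\{|z|\le k_j\}}$, and let $v=U-a\Phi$. Then
\[
\nabla_xv=\eta+(a_0-a)\nabla_x\Phi-\Phi\otimes\nabla_xa.
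\]
Since $|\nabla_x\Phi|\lec k_j$, the estimates follow.
\end{proof}

Let $C_r(x_0)=\{|x-x_0|<r,\ 0<t<r\}$, and let $[u]_r$ be the $L^2$ average of $u$ on $C_r(x_0)$. A \emph{null solution} in $C_r(x_0)$ is a $W^{1,2}$ solution of $Lu=0$ that vanishes at $t=0$.

\begin{lemma}\label{lem:onestep}
One can choose $N$, an integer $k\ge1$ and a constant $C$ so that the following holds with $\theta=\Lambda^{-2k}$. If $u$ is a null solution in some $C_1(x_0)$ and $[u]_1\le1$, then there are $c\in\bC^5$ and $d\in\bC$ with $|c|+|d|\le C$ and
\[
[u-tc-dW]_\theta\le\theta^{5/4}.
\]
\end{lemma}

\begin{proof}
Consider any sequence of such null solutions $u_N$ with $N\to\infty$. We translate the centers to the origin, which only changes the phases in $\Phi=\Phi_N$, and we pass to subsequences freely.

\emph{Step 1: uniform bounds.} Let $\zeta$ be a real cut-off that vanishes near the top and the lateral boundary of $C_1$. Since $A$ is Hermitian,
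\[
\int\qq(\nabla(\zeta u_N))=\int\qq(u_N\otimes\nabla\zeta)\lec1.
\]
By \eqref{eq:form}, Hardy's inequality in $t$, and Lemma \ref{lem:korn}, we can write $\zeta u_N=v_N+a_N\Phi_N$, where
\[
\partial_t(\zeta u_N),\quad\zeta u_N/t,\quad a_N,\quad v_N,\quad\nabla_xa_N,\quad\nabla_xv_N
\]
are bounded in $L^2$. Since $\Phi_N$ has period $h$, the horizontal difference quotients of $\zeta u_N$ with step $h$ are bounded in $L^2$. Those of $u_N$ are again null solutions, so we can iterate. For every multi-index $\alpha$ and all large $N$, the iterated difference quotients satisfy
\begin{equation}\label{eq:differences}
\int_{C_{3/4}}\qq(\nabla\Delta_h^\alpha u_N)+|\Delta_h^\alpha u_N|^2/t^2\lec_\alpha1 .
\end{equation}

\emph{Step 2: compactness.} Let $P_\ve$ be a horizontal mollifier at scale $\ve$. For $t\le1$, each component of $\Phi_N$ is a horizontal derivative of a function of size $O(1/N)$. Integrating by parts, we see that $P_\ve(a_N\Phi_N)$ and $P_\ve\ip{v_N}{\Phi_N}$ tend to zero in $L^2$, for fixed $\ve$. Hence, in $L^2$,
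\[
v_N=P_\ve(\zeta u_N)+O(\ve)+o(1),\qquad a_N=P_\ve\ip{\zeta u_N}{\Phi_N}+O(\ve)+o(1).
\]
For fixed $\ve$, the mollified functions are bounded in $W^{1,2}$ and have a common bounded support. Thus we may assume that $v_N\to v$ and $a_N\to a$ in $L^2$. Take $\zeta=1$ on $C_{3/4}$. On this set we then have
\begin{equation}\label{eq:twoscale}
u_N-v-a\Phi_N\to0\quad\text{in }L^2.
\end{equation}
It follows that, weakly in $L^2(C_{3/4})$,
\[
u_N\rightharpoonup v,\qquad\ip{u_N}{\Phi_N}\rightharpoonup a,\qquad\ip{u_N}{t\partial_t\Phi_N}\rightharpoonup0.
\]

\emph{Step 3: the limit equations.} Let $\mathcal X$ be the class of functions whose horizontal derivatives of all orders lie in $L^2(C_{3/4})$, with bounds independent of the sequence. By \eqref{eq:differences}, $v/t$ and $a/t$ belong to $\mathcal X$.

Since $A\lec1$, we have $|A\nabla u|\lec\qq(\nabla u)^{1/2}$. So by \eqref{eq:differences} the weak limit of $A\nabla u_N$ belongs to $\mathcal X$, and it is divergence free. Its vertical part is $\partial_tv$, because $S\nabla_xu_N=-i\sum_l\partial_{x_l}(\beta_lu_N)\to0$ as distributions. Therefore $\partial_t^2v\in\mathcal X$.

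Next consider the vector field with components
\[
J_k=\ip{(A\nabla u_N)_k}W-\ip{u_N}{(A\nabla W)_k}.
\]
It is divergence free, since $A=A^*$ and $LW=0$. By \eqref{eq:form}, $|A\nabla W|\lec t^{\gamma-1}$, so
\[
t^{-\gamma}|J|\lec\qq(\nabla u_N)^{1/2}+|u_N|/t.
\]
The same holds for difference quotients, so the weak limit of $t^{-\gamma}J$ belongs to $\mathcal X$. The vertical component of $J$ is
\[
\partial_t\ip{u_N}W-2\ip{u_N}{\partial_tW}-i\sum_l\partial_{x_l}\ip{\beta_lu_N}W .
\]
It converges to $\partial_t(t^\gamma a)-2\gamma t^{\gamma-1}a=t^{2\gamma}\partial_t(t^{-\gamma}a)$. Therefore
\[
t^{-\gamma}\,\partial_t\big(t^{2\gamma}\partial_t(t^{-\gamma}a)\big)\in\mathcal X .
\]

\emph{Step 4: expansion at $t=0$.} By Sobolev embedding in $x$, elements of $\mathcal X$ are bounded in $L^2(0,\frac12)$ as functions of $t$, uniformly for $|x|\le\frac12$. Integrating the two equations in $t$ gives
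\begin{align*}
v&=v_0(x)+tc(x)+O(t^{3/2}),\\
a&=d_0(x)t^{1-\gamma}+d(x)t^\gamma+O(t^{3/2}).
\end{align*}
Since $v/t$ and $a/t$ are square integrable and $\gamma>1/2$, we have $v_0=0$ and $d_0=0$, and $c$ and $d$ are bounded. The same argument for $\nabla_xv$ and $\nabla_xa$ shows that $c$ and $d$ are Lipschitz. By \eqref{eq:twoscale}, for $\theta\le1/2$,
\[
\limsup_{N\to\infty}\,[u_N-tc(0)-d(0)W]_\theta\le C_2\theta^{3/2},\qquad|c(0)|+|d(0)|\le C_2,
\]
where $C_2$ does not depend on $\theta$ or on the sequence. Choose $k$ so that $C_2\theta^{3/2}<\theta^{5/4}$. If the lemma failed with this $\theta$ and $C=C_2$ for all large $N$, the counterexamples would contradict the last display.
\end{proof}

From now on $N$ is fixed.

\begin{proposition}\label{pr:regularity}
Let $u$ be a null solution in $C_r(x_0)$. Then
\[
|u|+t|\nabla u|\lec(t/r)^\gamma[u]_r\qquad\text{in }C_{r/2}(x_0).
\]
Moreover, on $\{|x-x_0|<r/2\}$ the conormal derivative is a function, and
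\[
\|\partial_\nu u\|_{L^\infty}+r^{1/4}\|\partial_\nu u\|_{\dot C^{1/4}}\lec r^{-1}[u]_r .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scaling} and a covering argument, it suffices to study $u$ near a point $x$ such that $u$ is a null solution in $C_1(x)$ with $[u]_1\le1$. Iterating Lemma \ref{lem:onestep} by means of \eqref{eq:scaling}, we find $c_l$ and $d_l$ with
\begin{gather*}
[u-tc_l-d_lW]_{\theta^l}\le\theta^{5l/4},\\
|c_{l+1}-c_l|\lec\theta^{l/4},\qquad|d_{l+1}-d_l|\lec\theta^{l(5/4-\gamma)}.
\end{gather*}
The limits $c(x)$ and $d(x)$ are bounded, and
\[
[u-tc(x)-d(x)W]_\rho\lec\rho^{5/4}\qquad\text{for }\rho\le1.
\]
In particular $[u]_\rho\lec\rho^\gamma$, and the first assertion follows from interior estimates.

By Caccioppoli's inequality and \eqref{eq:fluxes}, the pairing of $\partial_\nu u+c(x)$ with any $L^1$-normalized smooth bump adapted to $\{|y-x|<\rho/2\}$ is $O(\rho^{1/4})$. Letting $\rho\to0$ shows that $\partial_\nu u=-c$. Using the same bump at two points $x$ and $x'$, with $\rho\approx|x-x'|$, shows that $c\in C^{1/4}$.
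\end{proof}

\subsection{Proof of Theorem \ref{th:example}}

(i) Let $X=(x,t)$, $y\in\R^n=\pom$ and $r=|X-y|$. Let $f$ be supported in $B(y,r/10)$, and put $G=\om\cap B(X,r/2)$. For $H\in L^2(G)$, let $w$ have data $(H,0)$. By Hardy's inequality,
\[
\|w\|_{L^2(B(y,r/2)\cap\om)}\lec r\|\nabla w\|_{L^2}\lec r^2\|H\|_{L^2}.
\]
Moreover, $w$ is a null solution in $C_{r/5}(y)$. Proposition \ref{pr:regularity} and \eqref{eq:green} therefore give
\[
\Big(\fint_G|u_f|^2\Big)^{1/2}\lec r^{-n}\sup\Big\{\Big|\int\ip fg\Big|:\ \|g\|_{L^\infty}+r^{1/4}\|g\|_{\dot C^{1/4}}\le1\Big\}.
\]
The function $u_f$ vanishes on $\pom\cap B(X,r/2)$. By Proposition \ref{pr:regularity}, or by interior estimates if $t\approx r$, the quantity $|u_f(X)|+t|\nabla u_f(X)|$ is at most $C(t/r)^\gamma$ times the left-hand side.

By duality and a partition of unity, $u_f(X)=\int K(X,y)f(y)\,dy$ for a kernel with
\[
|K(X,y)|+t|\nabla_XK(X,y)|\lec\frac{t^\gamma}{|X-y|^{n+\gamma}}.
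\]
Both $K$ and $t\nabla_XK$ also satisfy the corresponding $C^{1/4}$ bound in $y$ at scale $|X-y|$. This proves the pointwise estimate, and hence $(\Di^L_p)$ for all $p$.

Now let $\zeta\in C_c^\infty(\R^{n+1})$ be real and equal to $1$ on $B(0,2)$, and let $f=\zeta(\cdot/\rho)c$ with $c\in\bC^5$. Then $u_f-c$ is a null solution in $C_\rho(0)$, and the energy estimate gives $[u_f-c]_\rho\lec|c|$. By Proposition \ref{pr:regularity}, $u_f(X)\to c$ as $\rho\to\infty$. Thus $\int K(X,y)\,dy=I$, and so $\int t\nabla_XK(X,y)\,dy=0$. Therefore $t\nabla_XK$ is a standard Littlewood--Paley kernel that annihilates constants. The associated conical square function is bounded on every $L^p$, $1<p<\infty$, which is $(\wt\Di^L_p)$.

(ii) Let $w=\zeta W$. It has data $(H,\Xi_0)$, where
\[
H=-(A\nabla W)\nabla\zeta,\qquad\Xi_0=A(W\otimes\nabla\zeta).
\]
These have bounded support and satisfy $|H|+|\Xi_0|/t\lec t^{\gamma-1}$. By \eqref{eq:fluxes}, $\int H=0$. So $H_0(x)=\int_0^\infty H\,dt$ equals $\dv_xg$ for some bounded and compactly supported $g$. Let $\psi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then
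\[
H=\partial_t\Big(\int_0^tH-\psi H_0\Big)+\dv_x(\psi'g).
\]
Hence $Lw=-\dv\Xi$, where $\Xi$ has bounded support and $|\Xi|\lec t^\gamma$. In particular $\CC_2(\Xi/t)\in L^{p'}$ for all $p\in(1,\infty)$.

For small $\ve$, let
\[
\Xi_\ve=\ve^{-1}{\bf1}_{\{|x|<1,\ \ve<t<2\ve\}}\frac{\nabla W}{|\nabla W|},
\]
and let $v_\ve\in Y^{1,2}_0$ solve $Lv_\ve=-\dv\Xi_\ve$. Then $\|\CC_2\Xi_\ve\|_p\lec1$, whereas
\[
\ve^{\gamma-1}\approx\int\ip{\Xi_\ve}{\nabla w}=\int\ip{\nabla v_\ve}\Xi\lec\|\NN_2(t\nabla v_\ve)\|_p .
\]
The right-hand side is $\lec\|t\nabla v_\ve\|_{T^p_2}$. By Caccioppoli's inequality it is also $\lec\|\NN_{2^*}v_\ve\|_p+1$. Letting $\ve\to0$, we see that $(\wt\PD^L_p)$ and $(\PD^L_p)$ fail for all $p$. Since $L=L^*$, the other two problems fail by \eqref{eq:known}.

(iii) The function $Y=\sum_{j\ge0}2^{-j}e^{2^j(ix_1-t)}e_5$ is harmonic, and $|\nabla Y|\lec1+|\log t|$. Since $W$ has no fifth component, $\nabla Y\perp\nabla W$ at every point. Let $\zeta_1$ be a real cut-off equal to $1$ near $\supp\zeta$. For small $\ve>0$ define
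\[
E=\ve\,\zeta_1\,\frac{\ip{\,\cdot\,}{\nabla W}\nabla Y+\ip{\,\cdot\,}{\nabla Y}\nabla W}{|\nabla W|^2}.
\]
Then $E$ is Hermitian and $|E|\lec\ve|\zeta_1|\,t^{1-\gamma}(1+|\log t|)\lec\ve t^\kappa$. In particular $A+E$ is elliptic.

Near $\supp\zeta$, the field $(A+E)\nabla W=A\nabla W+\ve\nabla Y$ is divergence free. So, also with respect to $L_1=L_1^*$, the function $w=\zeta W$ has data $(H,\Xi)$ of bounded support with $|H|+|\Xi|/t\lec t^{\gamma-1}$. If $(\Di^{L_1}_p)$ were solvable, Lemma \ref{lem:flux}(a) would show that $\ell_w$ is bounded on $L^p$. But for $f$ supported in $\{|x|<1\}$, \eqref{eq:fluxes} gives
\[
\ell_w(f)=\ve\sum_{j\ge0}\int\ip f{e^{i2^jx_1}e_5}\,dx .
\]
Take $f_k=\vp\,e^{i2^kx_1}e_5$, where $\vp$ is a smooth bump with integral $1$. Then $f_k\to0$ weakly in $L^p$, while $\ell_w(f_k)\to\ve$. This contradiction completes the proof. \qed

\begin{remark}\label{rem:half}
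The example does not depend on $\om$ being unbounded. For $t\le1$ the coefficients are $2\pi$-periodic. They can therefore be transplanted to a collar of a smooth bounded domain whose boundary is an embedded $n$-torus, and extended smoothly inside. The arguments above use only Proposition \ref{pr:regularity}, energy estimates and a localization of $W$, so they carry over.

In a bounded domain, perturbations of order $\delta^{1/2}$ are harmless. Indeed, suppose that $(\Di^L_2)$ and $(\wt\Di^L_2)$ hold, that $A+E$ is elliptic, and that $|E|\lec\delta^{1/2}$. Then the difference $v$ of the two solutions with boundary values $f$ satisfies
\[
\|\NN_{2^*}v\|_2\lec\|\nabla v\|_{L^2}\lec\|\delta^{1/2}\nabla u_f\|_{L^2}\lec\|f\|_2 .
\]
So the restriction $\kappa<1/2$ is sharp there. For general systems, the energy estimate already gives the best possible power of $\delta$.
\end{remark}

\end{document}
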